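\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Ex}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Concentration of simple random tensors in every norm:\\ heavy tails and log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the supremum of the $L_p$ empirical process indexed by an arbitrary class of functions with slightly more than $2p$ moments. Under a norm equivalence, the bound involves only the radius of the class and its Rademacher averages over subsets of the sample, and it has no logarithmic factors. This gives dimension-free bounds for sums of heavy-tailed simple random tensors in every norm. For log-concave vectors we obtain a Koltchinskii--Lounici inequality in every norm and of every order, with a matching lower bound in all spaces of finite cotype.
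\end{abstract}

\section{Introduction}

This paper develops the theory of $L_p$ empirical processes beyond the sub-Gaussian setting, with no structural assumption on the indexing class. Let $X,X_1,\dots,X_N$ be i.i.d.\ and let $\F\ni0$ be a class of functions. Denote by
\begin{equation}\label{eq:profile}
R_k:=\max_{|I|=k}\ \E_\eps\sup_{f\in\F}\Big|\sum_{i\in I}\eps_if(X_i)\Big|,\qquad \rho_k:=\frac{R_k}{k},\qquad \bar\rho_k:=(\E\rho_k^p)^{1/p}
\end{equation}
the Rademacher averages of $\F$ on the worst $k$ sample points. Suppose that the $L_q$ and $L_2$ norms are equivalent on $\F-\F$ for some $q>2p$, and let $d=\sup_{f\in\F}\|f\|_{L_q}$. Theorem~\ref{thm:process} implies that, for $p>2$,
\begin{equation}\label{eq:intro}
\E\sup_{f\in\F}\bigg|\frac1N\sum_{i=1}^N|f|^p(X_i)-\E|f|^p(X)\bigg|\lesssim\frac{d^{p-1}\,\Gamma}{\sqrt N}+\frac{\Gamma^p}{N},\qquad \Gamma:=\max_{k\le N}\sqrt k\,\bar\rho_k .
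\end{equation}
Al-Ghattas, Chen and Sanz-Alonso \cite{ACS} proved a bound of this shape for sub-Gaussian classes, with Talagrand's functional in the $\psi_2$ metric in place of $\Gamma$. They asked for extensions to weakly bounded classes and to log-concave measures. We give both.

Theorem~\ref{thm:heavy} treats sums of heavy-tailed simple tensors in an arbitrary norm, and Theorem~\ref{thm:lc} treats log-concave vectors. For a centered log-concave $X$, a norm of finite cotype and an integer $p\ge2$, the latter reads
\[
\E\bigg\|\frac1N\sum_{i=1}^NX_i^{\otimes p}-\E X^{\otimes p}\bigg\|\asymp\sigma^{p-1}\,\E\bigg\|\frac1N\sum_{i=1}^NX_i\bigg\|+\frac1N\sup_{\|a\|_{p'}\le1}\bigg(\E\Big\|\sum_{i=1}^Na_iX_i\Big\|\bigg)^p,
\]
where $\sigma^2$ is the weak variance. The constants depend on $p$, the cotype and the Poincar\'e constant of $X$. The last of these is universally bounded by the recent resolution of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL}.

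\subsection{Outline}
The results are stated and compared with the literature in Section~\ref{sec:main}. Section~\ref{sec:tensors} deduces the tensor bounds from the bounds on empirical processes, which are proved in Section~\ref{sec:process}. Open questions are collected in Section~\ref{sec:conclusions}, and two auxiliary lemmas are proved in the appendix.

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constant $C$ may depend on the parameters shown as subscripts in the relevant statement, and on nothing else. The $\eps_i$ are independent random signs, independent of the sample, and $\mu$ is the law of $X$. The Euclidean norm is $|\cdot|$, and $p'=p/(p-1)$. For a function $f$, we let $f_1^*\ge\dots\ge f_N^*$ be the numbers $|f(X_i)|$ in decreasing order, with ties broken by index.

We use two standard facts freely \cite[Chapters 4 and 6]{LT}. The first is symmetrization: $\frac12\E\|\sum\eps_iU_i\|\le\E\|\sum U_i\|\le2\E\|\sum\eps_iU_i\|$ for independent centered $U_i$. The second is contraction: if $U\subset\R^N$ is bounded and the $\varphi_i$ are $1$-Lipschitz, then
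\[
\E\sup_{u\in U}\sum_i\eps_i\varphi_i(u_i)\le\E\sup_{u\in U}\sum_i\eps_iu_i .
\]

\section{Main results}\label{sec:main}

\subsection{Concentration of simple random tensors}

Let $\|\cdot\|$ be any norm on $\R^n$, with dual norm $\|\cdot\|_*$ and dual unit ball $B_*$. None of our constants depends on $n$. A $p$-linear form $A$ carries the injective norm $\|A\|=\sup_{t_1,\dots,t_p\in B_*}|A(t_1,\dots,t_p)|$, and $X^{\otimes p}(t_1,\dots,t_p)=\prod_j\ip X{t_j}$. Put
\[
\D_p:=\E\bigg\|\frac1N\sum_{i=1}^NX_i^{\otimes p}-\E X^{\otimes p}\bigg\|,\qquad\sigma^2:=\sup_{t\in B_*}\E\ip Xt^2 .
\]
In this subsection \eqref{eq:profile} refers to the linear functionals in $B_*$, so that $R_k=\max_{|I|=k}\E_\eps\|\sum_{i\in I}\eps_iX_i\|$.

The norm has \emph{type 2} with constant $T$ if $\E\|\sum\eps_ix_i\|\le T(\sum\|x_i\|^2)^{1/2}$ for all finite sequences $(x_i)$. It is \emph{2-smooth} with constant $T$ if
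\begin{equation}\label{eq:smooth}
\Big\|\frac{t+u}2\Big\|_*^2+\frac1{T^2}\Big\|\frac{t-u}2\Big\|_*^2\le\frac{\|t\|_*^2+\|u\|_*^2}2\qquad\text{for all }t,u .
\end{equation}
The second property implies the first. For $r\ge2$, the $\ell_r$ and Schatten $r$-norms have it with $T^2=r-1$ \cite{BCL}.

\begin{theorem}\label{thm:heavy}
Let $p\ge2$ be an integer and $q>2p$. Assume that
\begin{equation}\label{eq:equiv}
\|\ip Xt\|_{L_q}\le L\,\|\ip Xt\|_{L_2}<\infty\qquad\text{for all }t\in\R^n.
\end{equation}
\begin{enumerate}
\item[(i)] For every norm and every $\beta>(p-1)/q$,
\[
\D_p\lesssim_{p,q,L,\beta}\frac1N\sum_{k=1}^N\Big(\sigma^{p-1}(N/k)^\beta\,\bar\rho_k+\bar\rho_k^{\,p}\Big).
\]
\item[(ii)] If $p\ge3$ and the norm has type 2 with constant $T$, or if $p=2$ and the norm is 2-smooth with constant $T$, then
\[
\D_p\lesssim_{p,q,L}\frac{T\sigma^{p-1}(\E\|X\|^q)^{1/q}}{\sqrt N}+\frac{T^2\,\E\max_{i\le N}\|X_i\|^p}{N}.
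\]
\end{enumerate}
\end{theorem}

A centered vector $X$ with covariance $\Sigma$ satisfies the \emph{Poincar\'e inequality with constant $K$} if
\begin{equation}\label{eq:poincare}
\operatorname{Var}\varphi(X)\le K^2\,\E\ip{\Sigma\nabla\varphi(X)}{\nabla\varphi(X)}\qquad\text{for all smooth }\varphi .
\end{equation}
The Kannan--Lov\'asz--Simonovits conjecture asserts that all log-concave vectors satisfy \eqref{eq:poincare} with one absolute constant $K$. A proof is presented in the recent preprint \cite{BKL}. We keep $K$ as a parameter, so our proofs do not depend on that work. Define
\[
S_k:=\E\|X_1+\dots+X_k\|,\qquad\Lambda_p:=\sup_{a\in\R^N,\ \|a\|_{p'}\le1}\E\Big\|\sum_{i=1}^Na_iX_i\Big\|.
\]

\begin{theorem}\label{thm:lc}
Let $p\ge2$ be an integer, and let $X$ be centered and satisfy \eqref{eq:poincare}. For every norm and every $\beta>0$,
\begin{equation}\label{eq:lcupper}
\D_p\lesssim_{p,K,\beta}\frac{\sigma^{p-1}}N\max_{k\le N}\Big(\frac Nk\Big)^\beta S_k+\frac{\Lambda_p^p}N .
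\end{equation}
In particular,
\begin{equation}\label{eq:lcsimple}
\D_p\lesssim_{p,K}\frac{\sigma^{p-1}\Lambda_2}{\sqrt N}+\frac{\Lambda_2^p}{N}.
\end{equation}
If $X$ is also log-concave, then for every norm
\begin{equation}\label{eq:lclower}
\D_p\gtrsim_{p,K}\frac{\sigma^{p-1}S_N+\Lambda_p^p}N .
\end{equation}
If the norm has cotype $r<\infty$, then \eqref{eq:lclower} can be reversed, with a constant that also depends on $r$ and the cotype constant.
\end{theorem}

Because the norm is arbitrary, these theorems apply to sparse vectors. For $1\le s\le n$, let $\delta_s$ be the supremum of $|N^{-1}\sum_i\ip{X_i}t^2-1|$ over unit vectors $t$ with at most $s$ nonzero coordinates. This is the restricted isometry constant of the matrix with rows $X_i/\sqrt N$.

\begin{corollary}\label{cor:rip}
Let $\E X\otimes X=\mathrm{Id}$.
\begin{enumerate}
\item[(a)] If the coordinates of $X$ are bounded by $B$ and \eqref{eq:equiv} holds for some $q>4$, then $\E\delta_s\lesssim_{q,L}\sqrt\eta+\eta$ with $\eta=B^2s\log(en/s)/N$.
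\item[(b)] If $X$ is centered, log-concave and satisfies \eqref{eq:poincare}, then $\E\delta_s\lesssim_K\sqrt\eta+\eta$ with $\eta=s\log^2(en/s)/N$.
\end{enumerate}
\end{corollary}

\begin{remark}
Sharp bounds on $\D_p$ for Gaussian and sub-Gaussian data are due to Koltchinskii and Lounici \cite{KL} for $p=2$, and to \cite{ACS} for all $p$; see also \cite{AV,CS}. For heavy tails, the logarithm-free results that we know of exploit the Euclidean norm. Vershynin \cite{Ver} obtained the optimal sample size for $p>2$ under $4p$ moments, and \cite{Tik,AZ} treat $p=2$. Bounds for uniformly convex index sets \cite{GR,GMPT,DKM} need no extra moments, and they necessarily contain a logarithm. Talagrand \cite{Tal95} proved logarithm-free norm bounds for sparse random subsets of a fixed system of vectors in a 2-smooth space. A different line of work replaces the sample mean by a robust estimator \cite{BM,ORT}.
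\end{remark}

\begin{remark}
For log-concave vectors the Euclidean norm was studied in \cite{ALPT,Zhi}. In that case $S_N\asymp\sqrt{N\operatorname{Tr}\Sigma}$ and $\Lambda_p\asymp\sqrt{\operatorname{Tr}\Sigma}$, so Theorem~\ref{thm:lc} gives exactly the Gaussian formula of \cite{ACS}. For general norms and $p=2$, Mendelson and Paouris \cite{MP} proved a bound like \eqref{eq:lcsimple} when $X$ is isotropic and \emph{unconditional}. Their parameter is the mean norm of a vector with independent exponential coordinates. Theorem~\ref{thm:lc} needs no symmetry, and its parameters are computed from $X$ itself.
\end{remark}

\begin{remark}
Corollary~\ref{cor:rip}(a) shows, for example, that independent rows of $6$-wise independent signs achieve the Gaussian number of rows, $s\log(en/s)$. Without \eqref{eq:equiv} an extra factor $\log s$ can be necessary \cite{BLLMR}. That factor suffices for subsampled bounded unitary matrices \cite{BIK}. With an absolute $K$, part (b) removes the factor $\log\log s$ from the sample size in \cite{ALLPT}. The resulting order is optimal, since a single row with independent exponential entries already contributes about $s\log^2(en/s)/N$.
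\end{remark}

\subsection{$L_p$ empirical processes}

Now let $X$ take values in any measurable space, and let $\F$ be a countable class of measurable functions with $0\in\F$. Let $p>1$ be real, and let $\ell:\R\to\R$ satisfy
\begin{equation}\label{eq:ell}
\ell(0)=0,\qquad|\ell(x)-\ell(y)|\le|x-y|\max\{|x|,|y|\}^{p-1}.
\end{equation}
This covers $|x|^p/p$ and, for integer $p$, also $x^p/p$. We study
\[
\D_\ell(\F):=\E\sup_{f\in\F}\bigg|\frac1N\sum_{i=1}^N\ell(f(X_i))-\E\ell(f(X))\bigg| .
\]
Only the first $\log_2N$ levels of Talagrand's functional will be needed.

\begin{definition}
Let $s^*=\lfloor\log_2N\rfloor$. Set
\[
\gamma_N:=\inf\ \sup_{f\in\F}\ \sum_{s=0}^{s^*}2^{s/2}\min_{g\in\F_s}\|f-g\|_{L_q},
\]
where the infimum is over all nonempty $\F_s\subset\F$ with $\F_0=\{0\}$ and $|\F_s|\le2^{2^s}$.
\end{definition}

\begin{theorem}\label{thm:process}
Let $p>1$, $q>2p$ and $\beta>(p-1)/q$, and let $d=\sup_{f\in\F}\|f\|_{L_q}<\infty$. Then
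\begin{equation}\label{eq:main}
\D_\ell(\F)\lesssim_{p,q,\beta}\frac{d^{p-1}\gamma_N}{\sqrt N}+\frac1N\sum_{k=1}^N\Big(d^{p-1}(N/k)^\beta\,\bar\rho_k+\bar\rho_k^{\,p}\Big).
\end{equation}
If moreover
\begin{equation}\label{eq:equivF}
\|f-g\|_{L_q}\le L\|f-g\|_{L_2}\qquad\text{for all }f,g\in\F,
\end{equation}
then the first term in \eqref{eq:main} can be dropped, and the constant depends also on $L$.
\end{theorem}

Taking $\beta<1/2$ gives \eqref{eq:intro}. In the proof, the term $\sum_k\bar\rho_k^{\,p}$ enters only through the atypically large values of the class. We isolate this step because it can be improved in special cases. Fix $\alpha$ with $1/q<\alpha<1/(2p)$, and for $\kappa\ge1$ put
\begin{equation}\label{eq:excess}
d_k:=d\,(N/k)^\alpha,\qquad\Ex_\kappa:=\E\sup_{f\in\F}\sum_{k=1}^N(f_k^*)^p\,\one\{f_k^*>\kappa d_k\}.
\end{equation}

\begin{proposition}\label{prop:reduction}
For $p,q,d$ as in Theorem~\ref{thm:process} and every $\kappa\ge1$,
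\[
N\D_\ell(\F)\lesssim_{p,q,\alpha,\kappa}\sqrt N\,d^{p-1}\gamma_N+d^{p-1}\sum_{k=1}^N\Big(\frac Nk\Big)^{\alpha(p-1)}\log\Big(\frac{eN}k\Big)\bar\rho_k+\Ex_\kappa .
\]
\end{proposition}

\begin{remark}
Theorem~\ref{thm:process} is a contraction principle for losses that are not Lipschitz: it bounds the process of $\ell(f)$ by averages that are linear in $f$. The general bounds in \cite{Men08,Men10,Men16,ACS} use chaining functionals built from Orlicz norms or from moments of growing order. These are infinite when the functions have only finitely many moments. Worst-case Rademacher averages were used for smooth losses in \cite{SST}, at the cost of logarithmic factors in $N$.
\end{remark}

\begin{remark}\label{rem:sharp}
The rate $N^{-1/2}$ can fail for a single function when $q<2p$. The last term of \eqref{eq:main} is attained as well. Fix $b_1\ge\dots\ge b_N\ge0$ and let $X$ be uniform on $\{1,\dots,n\}$. Let $\F$ consist of $0$ and all functions that take the values $\pm b_1,\dots,\pm b_N$ at $N$ distinct points and vanish elsewhere. As $n\to\infty$, both $d$ and $\gamma_N$ tend to $0$, while $\bar\rho_k\to(b_1+\dots+b_k)/k$. For $\ell(x)=|x|^p/p$, Hardy's inequality gives
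\[
\lim_nN\D_\ell(\F)=\frac1p\sum_kb_k^p\asymp_p\lim_n\sum_k\bar\rho_k^{\,p}.
\]
The choice $b_k=k^{-1/2}$ shows that for $p=2$ the sum in \eqref{eq:main} cannot be replaced by $\Gamma^2$. This is why the quadratic case needs separate arguments in Section~\ref{sec:tensors}.
\end{remark}

\section{Concentration of simple random tensors}\label{sec:concentration}\label{sec:tensors}

Here $\F$ is the class of functionals $\ip\cdot t$, where $t$ ranges over a countable dense subset of $B_*$ that contains $0$. By continuity, suprema over $\F$ and over $B_*$ agree. Polarization gives $\D_p\lesssim_p\D_\ell(\F)$ for $\ell(x)=x^p/p$. Under \eqref{eq:equiv} we have $\sigma\le d\le L\sigma$, and we may assume $\sigma>0$. Lemma~\ref{lem:gamma} below gives $\sqrt N\gamma_N\lesssim\E R_N$.

\subsection{Heavy-tailed vectors}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Part (i) is a case of Theorem~\ref{thm:process}. For part (ii), let $M=\max_i\|X_i\|$. Type 2 and H\"older's inequality give $R_k\le Tk^{1/2-1/q}(\sum_{i\le N}\|X_i\|^q)^{1/q}$. Hence
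\[
\bar\rho_k\le Tk^{-1/2}(N/k)^{1/q}(\E\|X\|^q)^{1/q}.
\]
Since $1/q+\alpha(p-1)<1/2$, the first two terms in Proposition~\ref{prop:reduction} are $\lesssim\sqrt N\,T\sigma^{p-1}(\E\|X\|^q)^{1/q}$. The same bound holds for $d^p\sqrt N$.

If $p\ge3$, then $\rho_k\le M\min\{1,T/\sqrt k\}$ gives $\sum_k\bar\rho_k^{\,p}\lesssim T^2\E M^p$, and we conclude by \eqref{eq:excessbound} below. If $p=2$, we conclude by the next proposition.
\end{proof}

\begin{proposition}\label{prop:smooth}
If $p=2$ and \eqref{eq:smooth} holds, then $\Ex_\kappa\lesssim_{q,\alpha}T^2\E M^2+d^2\sqrt N$ for $\kappa=4(12e)^\alpha$.
\end{proposition}

The proof uses the potential argument behind mistake bounds in online learning. Related arguments appear in \cite{Zha} for covering numbers and in \cite{BIK} for restricted isometries.

\begin{proof}
Define $\theta\in(0,1)$ by $q(1-\theta)=1/\alpha$. Fix the sample and $t\in B_*$, and let $f=\ip\cdot t$. For $j\ge0$ put $\lambda_j=2^jd$ and $n_j=\#\{i:|f(X_i)|>\lambda_j\}$. Call $j$ \emph{atypical} if $n_j\ge1$ and $\lambda_j>\kappa d_{n_j}/2$. If $f_k^*>\kappa d_k$ and $\lambda_j<f_k^*\le2\lambda_j$, then $n_j\ge k$, so $j$ is atypical. Therefore
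\begin{equation}\label{eq:atyp}
\sum_k(f_k^*)^2\,\one\{f_k^*>\kappa d_k\}\le4\sum_{j\text{ atypical}}\lambda_j^2n_j .
\end{equation}

We build a list of linear constraints, all satisfied by $t$. At each step, $u$ denotes the unique point of least dual norm satisfying the current list, so $u\in B_*$. Start with the empty list and go through the levels $j$ in decreasing order. At level $j$, as long as there is an index $i$ with $|f(X_i)|>\lambda_j$ and $|\ip{X_i}u|\le\lambda_j/2$, add the constraint
\[
\operatorname{sign}(f(X_i))\,\ip{X_i}u\ge\lambda_j
\]
and update $u$. No index is used twice. Let $m_j$ be the number of constraints added at level $j$.

If an update at level $j$ moves $u$ to $u'$, then $\|u'-u\|_*\ge\lambda_j/(2M)$. The midpoint satisfies the old constraints, so its norm is at least $\|u\|_*$. By \eqref{eq:smooth},
\[
\|u'\|_*^2-\|u\|_*^2\ge\frac{\|u'-u\|_*^2}{2T^2}\ge\frac{\lambda_j^2}{8T^2M^2}.
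\]
Thus $\sum_jm_j\lambda_j^2\le8T^2M^2$. With $w_j=\sum_{l\ge j}2^{l-j}m_l$, it follows that $\sum_j\lambda_j^2w_j\le16T^2M^2$. So the levels with $w_j>\theta n_j$ contribute $\lesssim T^2M^2$ to \eqref{eq:atyp}.

Suppose now that $n_j=k\ge1$ and $w_j\le\theta k$. At the end of level $j$, the following event $A_{j,k}$ has occurred. There is a set $I$ of $k$ indices, some of which are labelled with a sign and a level $l\ge j$, such that:
\begin{itemize}
\item the sum of $2^{l-j}$ over the labels is at most $\theta k$;
\item the least-norm point $u$ satisfying the corresponding constraints exists and lies in $B_*$;
\item $|\ip{X_i}u|>\lambda_j/2$ for all unlabelled $i\in I$.
\end{itemize}
This event does not involve $t$. A given $I$ has at most $e^k(1+2\sum_{l\ge0}e^{-2^l})^k\le6^k$ such labellings. For each of them, $u$ depends only on the labelled points, and at least $(1-\theta)k$ points are unlabelled. Conditioning on the labelled points and using Markov's inequality,
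\[
\P(A_{j,k})\le\binom Nk6^k\Big(\frac{2d}{\lambda_j}\Big)^{k/\alpha}\le y_{j,k}^{-k},\qquad y_{j,k}:=\frac{k}{6eN}\Big(\frac{\lambda_j}{2d}\Big)^{1/\alpha}.
\]
If $\lambda_j>\kappa d_k/2$, then $y_{j,k}\ge2$. Also $\lambda_j^2\lesssim d_k^2\,y_{j,k}^{2\alpha}$, the numbers $y_{j,k}$ grow geometrically in $j$, and $2\alpha<1/2$. The remaining atypical levels therefore contribute in expectation at most
\[
4\sum_k\ \sum_{j:\,y_{j,k}\ge2}k\lambda_j^2\,y_{j,k}^{-k}\lesssim\sum_kk2^{-k}d_k^2\lesssim d^2\sqrt N .\qedhere
\]
\end{proof}

\subsection{Log-concave vectors}

Restricting to the span of the support and changing variables, we may assume $\Sigma=\mathrm{Id}$. Then $|t|\le\sigma$ on $B_*$ and $\|x\|\le\sigma|x|$. The Poincar\'e inequality tensorizes, and it implies exponential integrability \cite[Proposition 4.1]{BL}: if $\varphi$ is $1$-Lipschitz for the Euclidean metric on $(\R^n)^N$, then $Z=\varphi(X_1,\dots,X_N)$ satisfies
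\begin{equation}\label{eq:expint}
\E\exp\big((Z-\E Z)/K\big)\le3 .
\end{equation}
In particular \eqref{eq:equiv} holds for every $q$, with $L\lesssim Kq$. Comparing the second and fourth moments of $\sum_{i\le k}\ip{X_i}t$ gives $S_k\gtrsim\sigma\sqrt k$.

Let $I_j=\{2^j,\dots,2^{j+1}-1\}$ be the dyadic blocks. The next lemma, proved in Appendix~\ref{app:B}, shows that points selected from the sample by an arbitrary rule stay close to a fresh independent sample.

\begin{lemma}\label{lem:coupling}
Let $m\le N$, and let $\tau_1,\dots,\tau_m$ be distinct indices depending measurably on the sample. On an extension of the probability space there are vectors $Y_1,\dots,Y_m$, obtained by permuting $X_{\tau_1},\dots,X_{\tau_m}$ within the blocks $I_j$, and i.i.d.\ copies $Y_1',\dots,Y_m'$ of $X$, such that
\[
\sum_{i\in I_j,\ i\le m}\E|Y_i-Y_i'|\lesssim_K2^j\log(eN/2^j)\qquad\text{whenever }2^j\le m .
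\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Choose $\alpha<1/(2p)$ with $\alpha(p-1)\le\beta/2$, and choose $q>1/\alpha$. We estimate the terms in Proposition~\ref{prop:reduction}.

\emph{Step 1: the Rademacher averages.} Let $I$ attain the maximum in $R_k$. Let $t(\eps)\in B_*$ be a norming functional of $\sum_{i\in I}\eps_iX_i$, and put $z_i=\E_\eps[\eps_it(\eps)]$. Then $R_k=\sum_{i\in I}\ip{X_i}{z_i}$, and Bessel's inequality gives $\sum_i|z_i|^2\le\sigma^2$. For any vectors $y_i$, we also have
\[
\sum_{i\in I}\ip{y_i}{z_i}\le\E_\eps\Big\|\sum_{i\in I}\eps_iy_i\Big\|.
\]
List $I$ by decreasing $|z_i|$ and apply Lemma~\ref{lem:coupling} with $m=k$. In block $j$ we have $|z_i|\le\sigma2^{-j/2}$, so
\[
\E R_k\le\E\Big\|\sum_{i\le k}\eps_iY_i'\Big\|+\sigma\sum_{2^j\le k}2^{-j/2}\sum_{i\in I_j,\,i\le k}\E|Y_i-Y_i'|\lesssim S_k+\sigma\sqrt k\log(eN/k).
\]
As a function of the sample, $R_k$ is $\sigma$-Lipschitz. By \eqref{eq:expint}, $\|R_k-\E R_k\|_{L_p}\lesssim\sigma$. Hence $\bar\rho_k\lesssim k^{-1}S_k\log(eN/k)$. Since $\sum_kk^{-1}(k/N)^{\beta/2}\log^2(eN/k)\lesssim1$, the first two terms in Proposition~\ref{prop:reduction} are $\lesssim\sigma^{p-1}\max_k(N/k)^\beta S_k$.

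\emph{Step 2: reduction of $\Ex_\kappa$ to block averages.} Let $\mathcal J=\{j\ge0:2^{j+1}-1\le N\}$. For $t\in B_*$, let $x_1(t)\ge\dots\ge x_N(t)$ be the numbers $\ip{X_i}t$ in decreasing order, signs included. Let $\bar x_j(t)$ be their average over $I_j$.

Given $k$, let $j$ be maximal with $2^{j+1}-1\le\lceil k/2\rceil$. Then $k<2^{j+3}$, and for $f=\ip\cdot t$,
\[
f_k^*\le\max_\pm x_{\lceil k/2\rceil}(\pm t)\le\max_\pm\bar x_j(\pm t),\qquad d_k\ge d_{2^j}/8 .
\]
Since $x^p\one\{x>b\}\le2^p(x-b/2)_+^p$, we obtain $\Ex_\kappa\lesssim_p\E V^p$, where
\[
V:=\sup_{t\in B_*}\Big(\sum_{j\in\mathcal J}2^j\big(\bar x_j(t)-\kappa d_{2^j}/16\big)_+^p\Big)^{1/p}.
\]

\emph{Step 3: the block averages.} For $c\in\R_+^{\mathcal J}$ with $\sum_j2^jc_j^{p'}\le1$, define
\[
Z_c:=\sup_{t\in B_*}\sum_{j\in\mathcal J}2^jc_j\big(\bar x_j(t)-\kappa d_{2^j}/16\big).
\]
For each subset of $\mathcal J$, take a $1/2$-net, in the norm $(\sum_j2^j|c_j|^{p'})^{1/p'}$, of the admissible $c$ supported on that subset. The union $\mathcal N$ of these nets can be taken to have at most $6^{|\mathcal J|}\le(2N)^3$ points. By duality, $V\le2\max_{c\in\mathcal N}Z_c$.

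Fix $c$ and put $a_i=c_j$ for $i\in I_j$, so that $|a|\le\|a\|_{p'}\le1$. Choose a maximizer $t$ in $Z_c$ measurably. List the sample by decreasing $\ip{X_i}t$, and apply Lemma~\ref{lem:coupling} to the complete blocks. Then
\[
\sum_j2^jc_j\bar x_j(t)=\Big\langle\sum_ia_iY_i,t\Big\rangle\le\Big\|\sum_ia_iY_i'\Big\|+\sigma\sum_jc_j\sum_{i\in I_j}|Y_i-Y_i'| .
\]
The expectation is at most $\Lambda_p+C\sigma\sum_j2^jc_j\log(eN/2^j)$. Since $d_{2^j}\ge\sigma(N/2^j)^\alpha$, we get $\E Z_c\le\Lambda_p$ for a suitable $\kappa=\kappa(\alpha,K)$.

Rearrangement is $1$-Lipschitz in $\ell_2$, so $Z_c$ is a $\sigma$-Lipschitz function of the sample. A union bound in \eqref{eq:expint} gives $\|V\|_{L_p}\lesssim\Lambda_p+\sigma\log(eN)$. Finally, $\sigma^p\log^p(eN)\lesssim\sigma^p\sqrt N\lesssim\sigma^{p-1}S_N$. This proves \eqref{eq:lcupper}.

\emph{Step 4: consequences.} Taking $\beta=1/2$ and using $S_k\le\sqrt k\Lambda_2$ and $\Lambda_p\le\Lambda_2$ gives \eqref{eq:lcsimple}. If the norm has cotype $r$, apply the cotype inequality to $\lfloor N/k\rfloor$ independent sums of $k$ points each. With symmetrization and Jensen's inequality, this gives $S_N\gtrsim(N/k)^{1/r}S_k$. So \eqref{eq:lcupper} with $\beta=1/r$ reverses \eqref{eq:lclower}. The lower bound itself is the next proposition.
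\end{proof}

\begin{proposition}
If $X$ is centered, log-concave and satisfies \eqref{eq:poincare}, then $N\D_p\gtrsim_{p,K}\sigma^{p-1}S_N+\Lambda_p^p$.
\end{proposition}

\begin{proof}
Choose $t_0\in B_*$ with $|t_0|=\sigma$, and let $\zeta=\ip X{t_0}/\sigma$ and $\zeta_i=\ip{X_i}{t_0}/\sigma$. The variable $\zeta$ is log-concave with unit variance, so its density is at most $1$ \cite[Lemma 5.5]{LV}. Hence $\operatorname{Var}\zeta^p\gtrsim1$. Since $\E\zeta^{4p}\lesssim1$, we get
\[
N\D_p\ge\sigma^p\,\E\Big|\sum_i(\zeta_i^p-\E\zeta^p)\Big|\gtrsim\sigma^p\sqrt N .
\]
By symmetrization and $\|\E X^{\otimes p}\|\lesssim\sigma^p$, it follows that
\begin{equation}\label{eq:xi}
\Xi:=\E\Big\|\sum_i\eps_iX_i^{\otimes p}\Big\|\lesssim N\D_p+\sigma^p\sqrt N\lesssim N\D_p .
\end{equation}

\emph{The first term.} As in \cite{KL,ACS}, we fix all but one argument of the tensor at $t_0$. By contraction,
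\[
\Xi\ge\sigma^{p-1}\E\Big\|\sum_i\eps_i\zeta_i^{p-1}X_i\Big\|\ge(\sigma/4)^{p-1}\E\Big\|\sum_i\eps_i\one\{|\zeta_i|>1/4\}X_i\Big\| .
\]
The event $|\zeta|>1/4$ has probability at least $1/2$. Let $\nu$ be the law of $X$ conditioned on it, and let $m=\lceil N/2\rceil$. With probability at least $1/2$, at least $m$ of the indicators are nonzero. The last expectation is therefore at least $\frac12\E\|\sum_{i\le m}\eps_iY_i\|$, where the $Y_i$ are i.i.d.\ with law $\nu$.

The Poincar\'e inequality implies the Wasserstein bound $W_2^2(\nu,\mu)\lesssim K^2\operatorname{Var}_\mu(d\nu/d\mu)$ \cite{Liu}, and $d\nu/d\mu\le2$. Coupling each $Y_i$ with $X_i$ optimally and independently,
\[
\E\Big\|\sum_{i\le m}\eps_iY_i\Big\|\ge\E\Big\|\sum_{i\le m}\eps_iX_i\Big\|-\sigma\sqrt m\,W_2(\nu,\mu)\ge\frac{S_N}4-C\sigma\sqrt N .
\]
Thus $\sigma^{p-1}S_N\lesssim\Xi+\sigma^p\sqrt N\lesssim N\D_p$.

\emph{The second term.} Let $a$ attain $\Lambda=\Lambda_p$, with $|a_1|\ge|a_2|\ge\cdots$.

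Suppose first that $p$ is odd. For $b\ge0$, the map $\varphi_b(u)=b^{p-1}\operatorname{sign}(u)(|u|^{1/p}-b)_+$ is $1$-Lipschitz, and $|\varphi_b(x^p)-b^{p-1}x|\le b^p$. Take $b_i=\lambda|a_i|^{1/(p-1)}$ with $\lambda=\Lambda/4$, so that $\sum_ib_i^p\le\lambda^p$. Contraction gives
\[
\Xi\ge\E\sup_{t\in B_*}\sum_i\eps_i\varphi_{b_i}\big(\ip{X_i}t^p\big)\ge\lambda^{p-1}\E\Big\|\sum_i\eps_i|a_i|X_i\Big\|-\lambda^p\ge\lambda^p ,
\]
and we conclude by \eqref{eq:xi}.

Suppose now that $p$ is even. Let $C_1=C_1(p)$ be such that $\E\ip Xt^p\le C_1\sigma^p$ on $B_*$. Let $m\ge0$ be the largest integer with $m\le N$ and $mC_1\sigma^p\le\frac12(\Lambda/2)^p$. If $\E\|\sum_{i\le m}a_iX_i\|\ge\Lambda/2$, then the inequalities of Jensen and H\"older give
\[
N\D_p\ge\E\sup_{t\in B_*}\sum_{i\le m}\big(\ip{X_i}t^p-\E\ip Xt^p\big)\ge(\Lambda/2)^p-mC_1\sigma^p\gtrsim\Lambda^p .
\]
Otherwise $m<N$, so $m+1\gtrsim(\Lambda/\sigma)^p$. Since $|a_i|\le(m+1)^{-1/p'}$ for $i>m$, symmetrization and contraction give
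\[
\Lambda/2\le\E\Big\|\sum_{i>m}a_iX_i\Big\|\le4(m+1)^{-1/p'}S_N\lesssim(\sigma/\Lambda)^{p-1}S_N .
\]
Hence $\Lambda^p\lesssim\sigma^{p-1}S_N\lesssim N\D_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rip}]
Let $r=2\log(en/s)$, so that $r\ge2$ and $(n/s)^{1/r}\le\sqrt e$. In both parts we choose a norm whose dual ball contains the $s$-sparse unit vectors. Then $\E\delta_s\le\D_2$.

(a) Take $\|t\|_*^2=\frac12(|t|^2+s^{2/r-1}\|t\|_{r'}^2)$. Both summands satisfy \eqref{eq:smooth} with $T^2=r-1$, and so does their sum. Moreover $\sigma\le\sqrt2$, and $\|X\|\le\sqrt2\,s^{1/2-1/r}\|X\|_r\lesssim B\sqrt s$. Apply Theorem~\ref{thm:heavy}(ii).

(b) Let $\|x\|$ be the Euclidean norm of the $s$ largest coordinates of $x$, so that $\sigma=1$. If $|a|\le1$, then $Y=\sum_ia_iX_i$ is log-concave, and its coordinates $Y^{(j)}$ have $L_r$ norm $\lesssim r$. Hence
\[
\E\|Y\|\le\sqrt s\Big(\frac1s\sum_{j\le n}\E|Y^{(j)}|^r\Big)^{1/r}\lesssim\sqrt s\,r .
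\]
Apply \eqref{eq:lcsimple}.
\end{proof}

\section{$L_p$ empirical processes}\label{sec:process}

As in \cite{Men16,ACS}, we first describe the coordinate projections $(f(X_i))_{i\le N}$ and then chain the conditioned Bernoulli process. In those works the largest coordinates of each link are controlled by its high moments, which are unavailable here. We instead stop the chain at any coordinate where a link becomes large, in the spirit of adaptive truncation \cite{Oss}. What remains is controlled by a new estimate on coordinate projections, Theorem~\ref{thm:projection}.

\subsection{Background and auxiliary results}

The next theorem holds for every countable class. It says that a function in the class is unlikely to have $k$ values of size $\lambda$ unless one of two things happens. Either the tail of a single function accounts for them, or some $k$ sample points have a Rademacher average of order $\lambda$.

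\begin{theorem}\label{thm:projection}
Let $1\le k\le N$, $\lambda>0$ and $\theta\in(0,1)$. Put $\delta=\sup_{f\in\F}\mu(|f|>\lambda/2)$. Then
\[
\P\Big(\sup_{f\in\F}f_k^*>\lambda\ \text{ and }\ \rho_k\le\frac{\theta^2\lambda}{64}\Big)\le\Big(\frac{3eN}{k}\,\delta^{1-\theta}\Big)^k .
\]
\end{theorem}

The proof is in Subsection~\ref{sub:projection}. The average $\rho_k$ cannot be avoided, since $\rho_k\le\sup_fk^{-1}\sum_{j\le k}f_j^*$. We use the theorem in the following form.

\begin{corollary}\label{cor:projection}
Let $1/q<\alpha<1/p$ and $\kappa_0=2(6e)^\alpha$, and let $M_k=\sup_{f\in\F}f_k^*$. With $d_k$ as in \eqref{eq:excess},
\[
\E\big[M_k^p\,\one\{M_k>\kappa_0d_k\}\big]\lesssim_{p,q,\alpha}\bar\rho_k^{\,p}+2^{-k}d_k^p .
\]
In particular, $\|M_k\|_{L_p}\lesssim_{p,q,\alpha}\bar\rho_k+d_k$.
\end{corollary}

\begin{proof}
We may assume $d>0$. Choose $\theta$ with $q(1-\theta)=1/\alpha$, and let $\lambda=u\kappa_0d_k$ with $u\ge1$. Markov's inequality gives $\delta^{1-\theta}\le(2d/\lambda)^{1/\alpha}$. By Theorem~\ref{thm:projection},
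\[
\P(M_k>\lambda)\le\P(\rho_k>\theta^2\lambda/64)+2^{-k}u^{-1/\alpha}.
\]
Integrate this bound, using $p<1/\alpha$.
\end{proof}

The last auxiliary result, proved in Appendix~\ref{app:A}, follows from the decomposition theorem of Bednorz and Martynek \cite{BeMa}.

\begin{lemma}\label{lem:gamma}
If $q>2$ and \eqref{eq:equivF} holds, then $\sqrt N\,\gamma_N\lesssim_{q,L}\E R_N$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:process}}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
We may assume $d>0$. Choose sets $\F_s$, and nearest points $\pi_sf\in\F_s$, such that
\[
\sum_{s\le s^*}2^{s/2}\|f-\pi_sf\|_{L_q}\le2\gamma_N\qquad\text{for all }f\in\F.
\]
Note that $\pi_0f=0$. Write $\Delta_sf=\pi_{s+1}f-\pi_sf$. By symmetrization, it suffices to bound $\E\sup_f|\sum_i\eps_i\ell(f(X_i))|$.

\emph{Step 1: the small coordinates of the links.} For $s<s^*$, let $\mathcal H_s=\F_{s+1}\cup(\F_{s+1}-\F_s)$. This set has at most $16^{2^s}$ elements. Let $\xi\ge1$ be the smallest number such that
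\begin{equation}\label{eq:links}
h_k^*\le\xi\,\|h\|_{L_q}(N/k)^{1/q}\qquad\text{for all }s<s^*,\ h\in\mathcal H_s,\ 2^s\le k\le N .
\end{equation}
For fixed $h$ and $k$, Markov's inequality gives
\[
\P\big(h_k^*>u\|h\|_{L_q}(N/k)^{1/q}\big)\le\binom Nk\Big(\frac k{Nu^q}\Big)^k\le(eu^{-q})^k .
\]
Thus $\P(\xi>u)\le\sum_kk(16eu^{-q})^k\lesssim u^{-q}$ for $u^q\ge64e$. In particular $\E\xi^p\lesssim1$.

\emph{Step 2: stopping the chain.} Define sets of indices $B_s=B_s(f)$ as follows. Let $B_{-1}=\emptyset$. For $0\le s<s^*$, obtain $B_s$ from $B_{s-1}$ by adding the indices of the $2^s$ largest values of $|\pi_{s+1}f(X_i)|$ and of the $2^s$ largest values of $|\Delta_sf(X_i)|$. Let $B_{s^*}=\{1,\dots,N\}$. Then $|B_s|\le N_s:=\min\{2^{s+2},N\}$. Put
\[
v_s(f)_i=\one\{i\notin B_s\}\big(\ell(\pi_{s+1}f(X_i))-\ell(\pi_sf(X_i))\big).
\]
If $i\in B_s\setminus B_{s-1}$, then $\sum_{s'<s^*}v_{s'}(f)_i=\ell(\pi_sf(X_i))$. Consequently
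\[
\Big|\sum_i\eps_i\ell(f(X_i))\Big|\le\sum_{s<s^*}|\ip\eps{v_s(f)}|+W(f),
\]
where
\[
W(f):=\sum_{s\le s^*}\ \sum_{i\in B_s\setminus B_{s-1}}\big|\ell(f(X_i))-\ell(\pi_sf(X_i))\big| .
\]

\emph{Step 3: the stopped chain.} Let $h$ be one of $\Delta_sf$, $\pi_{s+1}f$ and $\pi_sf$. By \eqref{eq:links} and the construction of $B_s$, the $k$-th largest value of $|h(X_i)|$ over $i\notin B_s$ is at most $\xi\|h\|_{L_q}(N/k)^{1/q}$, for every $k\ge1$. By \eqref{eq:ell} and the rearrangement inequality,
\[
|v_s(f)|^2\le2\xi^{2p}\|\Delta_sf\|_{L_q}^2d^{2p-2}\sum_{k\le N}(N/k)^{2p/q}\lesssim N\xi^{2p}\|\Delta_sf\|_{L_q}^2d^{2p-2},
\]
where we used $q>2p$.

Given the sample, $v_s(f)$ is determined by $\pi_1f,\dots,\pi_{s+1}f$, so it takes at most $2^{2^{s+2}}$ values. Apply Hoeffding's inequality and a union bound. For $u\ge4$, with conditional probability at least $1-Ce^{-cu^2}$, we have $|\ip\eps{v_s(f)}|\le u2^{s/2}|v_s(f)|$ for all $s$ and $f$. Hence
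\[
\E\sup_f\sum_{s<s^*}|\ip\eps{v_s(f)}|\lesssim\E\xi^p\cdot\sqrt N\,d^{p-1}\sup_f\sum_{s<s^*}2^{s/2}\|\Delta_sf\|_{L_q}\lesssim\sqrt N\,d^{p-1}\gamma_N .
\]

\emph{Step 4: the remainder.} Let $i\in B_s\setminus B_{s-1}$, and let $k(i)$ be the rank of $|f(X_i)|$. If $s\ge1$, then $i\notin B_{s-1}$, and \eqref{eq:links} gives
\begin{equation}\label{eq:stopped}
|\pi_sf(X_i)|\le\xi d\,(N/2^{s-1})^{1/q}\le8\xi d_k\qquad\text{for every }k\le N_s .
\end{equation}
For $s=0$ the left side vanishes.

If $|f(X_i)|$ exceeds both $|\pi_sf(X_i)|$ and $\kappa d_{k(i)}$, the corresponding term of $W(f)$ is at most $2|f(X_i)|^p$. Each index occurs for exactly one $s$, so these terms contribute at most $2\Ex_\kappa$ to $\E\sup_fW(f)$.

Every other term is at most
\[
|(f-\pi_sf)(X_i)|\,\big(|\pi_sf(X_i)|^{p-1}+(\kappa d_{k(i)})^{p-1}\big).
\]
The ranks $k(i)$ are distinct and $|B_s|\le N_s$. By \eqref{eq:stopped} and the rearrangement inequality, the sum of these terms is
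\[
\lesssim\xi^{p-1}\sum_{s\le s^*}\sum_{k\le N_s}d_k^{p-1}M_{s,k},\qquad M_{s,k}:=\sup_{f\in\F}(f-\pi_sf)_k^* .
\]
The class $\{f-\pi_sf:f\in\F\}$ has $L_q$ radius at most $2^{1-s/2}\gamma_N$. Its Rademacher averages are at most twice those of $\F$. Corollary~\ref{cor:projection}, applied to this class, gives
\[
\|M_{s,k}\|_{L_p}\lesssim\bar\rho_k+2^{-s/2}\gamma_N(N/k)^\alpha .
\]
By H\"older's inequality, the expectation of the double sum, multiplied by $\xi^{p-1}$, is
\[
\lesssim d^{p-1}\sum_{s\le s^*}\sum_{k\le N_s}(N/k)^{\alpha(p-1)}\bar\rho_k+d^{p-1}\gamma_N\sum_{s\le s^*}2^{s/2}(N/2^s)^{\alpha p}.
\]
In the first sum, each $k$ occurs for at most $3+\log_2(N/k)$ values of $s$. The second sum is $\lesssim\sqrt N$, because $\alpha p<1/2$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Choose $\alpha\in(1/q,1/(2p))$ with $\alpha(p-1)<\beta$. Then $(N/k)^{\alpha(p-1)}\log(eN/k)\lesssim(N/k)^\beta$. Summing Corollary~\ref{cor:projection} over $k$ gives
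\begin{equation}\label{eq:excessbound}
\Ex_{\kappa_0}\lesssim\sum_{k=1}^N\bar\rho_k^{\,p}+d^p\sqrt N .
\end{equation}
Since $\gamma_N\ge d$, inequality \eqref{eq:main} follows from Proposition~\ref{prop:reduction}.

For the last assertion, the triangle inequality gives $R_N\le\lceil N/k\rceil R_k\le2N\rho_k$ for every $k$. Under \eqref{eq:equivF}, Lemma~\ref{lem:gamma} yields $\sqrt N\gamma_N\lesssim\E R_N\le2\sum_k\bar\rho_k$. So the first term in \eqref{eq:main} is dominated by the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:projection}}\label{sub:projection}

Suppose that some function is large at $k$ points whose Rademacher average is small. We show that \emph{every} function which is large on a suitable small subset of these points is large on nearly all of them. A function chosen from that subset alone is independent of the other points, so this is unlikely. Selecting a small subset at random is the idea of Vershynin's decoupling \cite{Ver}, which also relies on Euclidean geometry and on a net in the span of the subset. Here the contraction principle replaces both, and the final count is that of a sample compression bound \cite{LW}.

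\begin{proof}[Proof of Theorem~\ref{thm:projection}]
Enumerate $\F$. For $J\subset\{1,\dots,N\}$, let $g_J$ be the first $g\in\F$ with $|g(X_j)|>\lambda$ for all $j\in J$. If there is none, let $g_J$ be the first element of $\F$. Thus $g_J$ depends only on $(X_j)_{j\in J}$.

Fix a sample in the event of the theorem. There are $f\in\F$ and a set $I$ of $k$ indices with $|f(X_i)|>\lambda$ for all $i\in I$. Let
\[
\varphi(x)=\min\{(\lambda-|x|)_+,\lambda/2\}.
\]
This function is $1$-Lipschitz, vanishes for $|x|\ge\lambda$, and equals $\lambda/2$ for $|x|\le\lambda/2$. Let $(\eta_i)_{i\in I}$ be independent $\{0,1\}$-valued variables with mean $b=\theta/8$, and put
\[
U:=\sup_{g\in\F}\sum_{i\in I}(b-\eta_i)\varphi(g(X_i)).
\]
Taking $g=f$ shows that $U\ge0$. If $(\eta_i')$ is an independent copy of $(\eta_i)$, then Jensen's inequality, symmetry and contraction give
\[
\E_\eta U\le\E_{\eta,\eta',\eps}\sup_{g\in\F}\sum_{i\in I}\eps_i|\eta_i'-\eta_i|\,\varphi(g(X_i))\le\E_\eps\sup_{g\in\F}\sum_{i\in I}\eps_ig(X_i)\le k\rho_k\le\frac{k\theta^2\lambda}{64}.
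\]
By Markov's inequality, $U>k\theta^2\lambda/32$ has probability at most $1/2$, and $\sum_i\eta_i>\theta k/2$ has probability at most $1/4$. Fix a realization in which neither occurs, and let $J=\{i\in I:\eta_i=1\}$.

Since $f$ is a candidate for $g_J$, we have $\varphi(g_J(X_j))=0$ for $j\in J$. Therefore
\[
b\sum_{i\in I}\varphi(g_J(X_i))\le U\le k\theta^2\lambda/32 .
\]
It follows that $|g_J(X_i)|\le\lambda/2$ for at most $\theta k/2$ indices $i\in I$. Also $|J|\le\theta k/2$.

We have shown that, on the event of the theorem, there are a $k$-set $I$ and disjoint $J,J'\subset I$ such that $|J'|\ge(1-\theta)k$ and $|g_J(X_i)|>\lambda/2$ for all $i\in J'$. For fixed $I,J,J'$, conditioning on $(X_j)_{j\in J}$ shows that this has probability at most $\delta^{(1-\theta)k}$. There are at most $\binom Nk3^k\le(3eN/k)^k$ such triples.
\end{proof}

\section{Conclusions, discussion, and future directions}\label{sec:conclusions}

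Under a norm equivalence slightly above order $2p$, the $L_p$ empirical process of any class is controlled by the linear Bernoulli averages of that class. For log-concave vectors, these averages can be compared with norms of weighted sums of independent copies, which leads to two-sided estimates.

Several questions remain. Theorem~\ref{thm:process} is sharp in the sense of Remark~\ref{rem:sharp}, but it is not a two-sided estimate for each individual class. Our proof also leaves out the endpoint $q=2p$. We do not know whether type 2 can replace 2-smoothness in Theorem~\ref{thm:heavy}(ii) when $p=2$. For norms such as $\ell_\infty$, whose cotype constants grow with the dimension, \eqref{eq:lcupper} and \eqref{eq:lclower} differ in the regularization $\max_k(N/k)^\beta S_k$ of $S_N$. An exact formula there should reflect the tails of the marginals. Finally, we have treated only expectations, and it would be useful to find the optimal tail bounds.

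\begin{thebibliography}{99}\small
\bibitem{AV} P.~Abdalla and R.~Vershynin. On the dimension-free concentration of simple tensors via matrix deviation. \emph{J. Theoret. Probab.} 39, 2026.
\bibitem{AZ} P.~Abdalla and N.~Zhivotovskiy. Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. \emph{J. Eur. Math. Soc.}, 2024.
\bibitem{ALLPT} R.~Adamczak, R.~Lata{\l}a, A.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann. Tail estimates for norms of sums of log-concave random vectors. \emph{Proc. Lond. Math. Soc.} 108, 2014.
\bibitem{ALPT} R.~Adamczak, A.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann. Quantitative estimates of the convergence of the empirical covariance matrix in log-concave ensembles. \emph{J. Amer. Math. Soc.} 23, 2010.
\bibitem{ACS} O.~Al-Ghattas, J.~Chen and D.~Sanz-Alonso. Sharp concentration of simple random tensors. \emph{Inf. Inference} 14, 2025.
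\bibitem{BCL} K.~Ball, E.~Carlen and E.~Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.} 115, 1994.
\bibitem{BM} D.~Bartl and S.~Mendelson. Uniform mean estimation via generic chaining. arXiv:2502.15116.
\bibitem{BeMa} W.~Bednorz and R.~Martynek. The suprema of infinitely divisible processes. \emph{Ann. Probab.} 50, 2022.
\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.
\bibitem{BLLMR} J.~B{\l}asiok, P.~Lopatto, K.~Luh, J.~Marcinek and S.~Rao. An improved lower bound for sparse reconstruction from subsampled Walsh matrices. \emph{Discrete Anal.} 2023:3.
\bibitem{BL} S.~Bobkov and M.~Ledoux. Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution. \emph{Probab. Theory Related Fields} 107, 1997.
\bibitem{BIK} W.~Burstein, A.~Iosevich and B.~Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568.
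\bibitem{CS} J.~Chen and D.~Sanz-Alonso. Sharp concentration of simple random tensors II: asymmetry. \emph{Inf. Inference} 15, 2026.
\bibitem{DKM} F.~Dai, E.~Kosov and N.~Murasko. Empirical approximation of $L_p$ norms. arXiv:2606.00347.
\bibitem{GMPT} O.~Gu\'edon, S.~Mendelson, A.~Pajor and N.~Tomczak-Jaegermann. Majorizing measures and proportional subsets of bounded orthonormal systems. \emph{Rev. Mat. Iberoam.} 24, 2008.
\bibitem{GR} O.~Gu\'edon and M.~Rudelson. $L_p$-moments of random vectors via majorizing measures. \emph{Adv. Math.} 208, 2007.
\bibitem{KL} V.~Koltchinskii and K.~Lounici. Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli} 23, 2017.
\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{LW} N.~Littlestone and M.~Warmuth. Relating data compression and learnability. Technical report, 1986.
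\bibitem{Liu} Y.~Liu. The Poincar\'e inequality and quadratic transportation-variance inequalities. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{LV} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 2007.
\bibitem{Mar} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32, 1986.
\bibitem{Men08} S.~Mendelson. On weakly bounded empirical processes. \emph{Math. Ann.} 340, 2008.
\bibitem{Men10} S.~Mendelson. Empirical processes with a bounded $\psi_1$ diameter. \emph{Geom. Funct. Anal.} 20, 2010.
\bibitem{Men16} S.~Mendelson. Upper bounds on product and multiplier empirical processes. \emph{Stochastic Process. Appl.} 126, 2016.
\bibitem{MP} S.~Mendelson and G.~Paouris. On generic chaining and the smallest singular value of random matrices with heavy tails. \emph{J. Funct. Anal.} 262, 2012.
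\bibitem{ORT} R.~Oliveira, Z.~Rico and P.~Thompson. Robust dimension-free estimation of simple random tensors: optimal guarantees under heavy tails and adversarial contamination. arXiv:2609.00675.
\bibitem{Oss} M.~Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} 15, 1987.
\bibitem{SST} N.~Srebro, K.~Sridharan and A.~Tewari. Smoothness, low noise and fast rates. \emph{NeurIPS}, 2010.
\bibitem{Tal95} M.~Talagrand. Sections of smooth convex bodies via majorizing measures. \emph{Acta Math.} 175, 1995.
\bibitem{Tal} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes: Decomposition Theorems}. Second edition, Springer, 2021.
\bibitem{Tik} K.~Tikhomirov. Sample covariance matrices of heavy-tailed distributions. \emph{Int. Math. Res. Not.}, 2018.
\bibitem{Ver} R.~Vershynin. Approximating the moments of marginals of high-dimensional distributions. \emph{Ann. Probab.} 39, 2011.
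\bibitem{Vil} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\bibitem{Zha} T.~Zhang. Covering number bounds of certain regularized linear function classes. \emph{J. Mach. Learn. Res.} 2, 2002.
\bibitem{Zhi} N.~Zhivotovskiy. Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle. \emph{Electron. J. Probab.} 29, 2024.
\end{thebibliography}

\appendix

\section{Proof of the auxiliary result in Section~\ref{sec:process}}\label{app:A}

We use the following part of the decomposition theorem for empirical processes \cite{BeMa}, \cite[Theorem 6.8.3]{Tal}. Let $\mathcal G$ be a countable class of centered square-integrable functions, and let $A=\E\sup_{g\in\mathcal G}|\sum_{i\le N}g(X_i)|$. Then $\mathcal G\subset\mathcal G_1+\mathcal G_2$, where
\[
\gamma_2(\mathcal G_1,L_2)\lesssim A/\sqrt N,\qquad\E\sup_{g\in\mathcal G_2}\sum_{i\le N}|g(X_i)|\lesssim A .
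\]
The first inequality means that there are sets $T_s$ with $|T_0|=1$ and $|T_s|\le2^{2^s}$ such that $\sum_s2^{s/2}\operatorname{dist}_{L_2}(g,T_s)\lesssim A/\sqrt N$ for all $g\in\mathcal G_1$.

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
Apply this to the centered functions $\tilde f(\eps,x)=\eps f(x)$, $f\in\F$. They have the same $L_r$ distances as $\F$, and $A=\E R_N$. We may assume $0<A<\infty$. Every $g\in\mathcal G_2$ has $\|g\|_{L_1}\lesssim A/N$. Therefore
\[
\sum_{s\le s^*}2^{s/2}\operatorname{dist}_{L_1}(\tilde f,T_s)\lesssim A/\sqrt N\qquad\text{for all }f\in\F .
\]
For $s\ge1$, form $\F_s$ by replacing each point of $T_s$ with an element of $\F$ that is nearest to it in $L_1$, up to an error $A/N$. Then
\[
\operatorname{dist}_{L_1}(f,\F_s)\le2\operatorname{dist}_{L_1}(\tilde f,T_s)+A/N.
\]
For $s=0$, we have $\|f\|_{L_1}\le\operatorname{dist}_{L_1}(\tilde f,T_0)+\operatorname{dist}_{L_1}(0,T_0)\lesssim A/\sqrt N$, because $0\in\F$. Finally, \eqref{eq:equivF} and H\"older's inequality give $\|f-g\|_{L_q}\lesssim_{q,L}\|f-g\|_{L_1}$ for $f,g\in\F$.
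\end{proof}

\section{Proof of the auxiliary result in Section~\ref{sec:tensors}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
We use Marton's sequential coupling \cite{Mar}. Write $H(\cdot\,|\,\cdot)$ for relative entropy. By \eqref{eq:expint}, the entropy inequality and Kantorovich duality, every probability measure $\nu$ on $\R^n$ satisfies
\begin{equation}\label{eq:T1}
W_1(\nu,\mu)\le K\big(H(\nu\,|\,\mu)+\log3\big).
\end{equation}

Let $A_l=\{\tau_i:i\in I_l,\ i\le m\}$. Form $Y_1,\dots,Y_m$ by listing the points indexed by $A_0,A_1,\dots$, each set in an independent uniformly random order. Fix $j$ with $2^j\le m$, and let $m_j=\min\{2^{j+1}-1,m\}$.

If the sets $A_0,\dots,A_j$ were deterministic, $(Y_1,\dots,Y_{m_j})$ would have law $\mu^{\otimes m_j}$. Summing over their possible values shows that its actual law has density at most $\prod_{l\le j}\binom N{|A_l|}$ with respect to $\mu^{\otimes m_j}$. Let $\nu_i$ be the conditional law of $Y_i$ given $Y_1,\dots,Y_{i-1}$. The chain rule for relative entropy gives
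\begin{equation}\label{eq:chainrule}
\sum_{i\le m_j}\E H(\nu_i\,|\,\mu)\le\sum_{l\le j}2^l\log(eN/2^l)\lesssim2^j\log(eN/2^j).
\end{equation}

Choose measurably a $W_1$-optimal coupling of $\nu_i$ and $\mu$ \cite[Corollary 5.22]{Vil}. Draw $Y_i'$ from its conditional law given that the first coordinate is $Y_i$, using fresh randomness for each $i$. Given $(Y_l)_{l<i}$, the pair $(Y_i,Y_i')$ is independent of $(Y_l')_{l<i}$, and $Y_i'$ has law $\mu$. Hence the $Y_i'$ are i.i.d.\ with law $\mu$. Moreover $\E|Y_i-Y_i'|=\E W_1(\nu_i,\mu)$. The lemma follows from \eqref{eq:T1} and \eqref{eq:chainrule}.
\end{proof}

\end{document}
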